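# The hard scales in exclusive ρ meson production for an arbitrary gluon density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically, in leading order $k_t$-factorization, the scales $\bar Q_L^2$ and $\bar Q_T^2$ at which diffractive $\rho$ production probes the gluon density. We prove that $\bar Q_T^2<\bar Q_L^2$ for every positive unintegrated gluon density. This holds at high $Q^2$ for any soft, decreasing $S$-wave function, and at all $Q^2$ in a Gaussian dipole model. We derive optimal bounds on both scales and find their large $Q^2$ behavior. The longitudinal scale is linear in $Q^2$. The transverse scale is linear for a soft wave function, but a Coulomb tail turns it into a fractional power of $Q^2$, whose exponent we obtain in closed form. We also discuss the consequences for $\sigma_L/\sigma_T$.

## 1 Introduction

At small $x$, the amplitude of the reaction
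$$\gamma^*p\to Vp$$
is proportional to the gluon density $G(x_g,\bar Q^2)$ of the proton. To use this relation one has to know the scale $\bar Q^2$. For heavy quarkonia the standard choice is $(Q^2+m_V^2)/4$ [1]. For the $\rho$ meson, the color dipole analysis [2] gave smaller values, different for the two polarizations.

Ivanov [3] defined the scales through the $k_t$-factorization amplitude and computed them with a fitted unintegrated gluon density and an oscillator wave function. His result, in GeV$^2$, was
$$\bar Q_L^2\approx1.5\,\bar Q_T^2\approx0.45\,(Q^2+1.5)^{0.7}.\tag{1}$$
It is reviewed in [4]. Other determinations of the scale rest on model calculations [5] or on the measured energy dependence [6]. The recent twist-3 treatments of the two amplitudes [7] are evaluated numerically with particular dipole cross sections.

Analytic results are known in special cases. The helicity amplitudes were found in [8, 9] for a gluon density with a constant anomalous dimension. The Mellin transform of the longitudinal impact factor, and the scale $Q^2/e^2$ for the asymptotic distribution amplitude, were given in [10]. It was also noticed [11, 12] that soft wave functions give too small $\sigma_T$, and that the short distance part of the wave function may be responsible.

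This leaves open the question of *which features of (1) belong to the production mechanism and which to the chosen input*. To our knowledge, neither the ordering of the two scales nor any bound on them has been established for a general gluon density, and the asymptotic law for $\bar Q_T^2$ has not been found. We obtain these results here, keeping the quark mass, the $S$-wave spin structure and the running coupling of [3], except where stated.

The paper is organized as follows. Section 2 brings the amplitude to a convenient form. In Section 3 we prove the ordering of the scales and derive the bounds. Section 4 treats the large $Q^2$ behavior of the scales and of $\sigma_L/\sigma_T$. Section 5 contains the conclusions and the limits of their validity.

## 2 Forward production of vector mesons

### 2.1 The weight functions

We start from the forward amplitude of [3, 13]:
$$\frac1s\,{\rm Im}\,A_i=\frac{c_V\sqrt{4\pi\alpha_{em}}}{4\pi^2}\int\frac{d^2\vec\kappa}{\kappa^4}\,{\cal F}(\kappa^2)\int\frac{dz\,d^2\vec k}{z(1-z)}\,\alpha_s(\max[D,\kappa^2])\,\psi(M^2)\,I_i ,\qquad i=L,T .$$
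Here $\vec\kappa$ and $\vec k$ are the gluon and quark transverse momenta, $z$ is the quark momentum fraction, and the argument $x_g$ of ${\cal F}$ is suppressed. With $m$ the quark mass, we write
$$v=\frac1{z(1-z)},\quad M^2=v(k^2+m^2),\quad \varepsilon^2=\frac{Q^2}{v}+m^2,\quad D=k^2+\varepsilon^2=\frac{Q^2+M^2}{v}.$$
After azimuthal averaging the integrands are
$$I_L=\frac{4QM}{v^2}\left[1+\frac{(v-4)\,m}{2(M+2m)}\right]\Phi_2,\qquad I_T=\left[m^2+\frac{mk^2}{M+2m}\right]\Phi_2+\frac12\left[1+\frac{(1-4/v)M}{M+2m}\right](\vec k\vec\Phi_1),$$
where
$$\Phi_2=\frac2D-\sum_\pm\frac1{(\vec k\pm\vec\kappa)^2+\varepsilon^2},\qquad \vec\Phi_1=\frac{2\vec k}D-\sum_\pm\frac{\vec k\pm\vec\kappa}{(\vec k\pm\vec\kappa)^2+\varepsilon^2}.$$

We assume that ${\cal F}$ is continuous and positive, and that the amplitudes and $G(\mu^2)=\int_0^{\mu^2}{\cal F}\,d\kappa^2/\kappa^2$ are finite. The wave function $\psi$ is continuous, bounded and non-negative. The coupling is non-increasing and $d\ln\alpha_s/d\ln\mu^2$ is bounded, as for a constant or a frozen one-loop coupling. We use units $m=1$, so that $4\le v\le M^2$ and $D\ge1$. The letter $C$ denotes constants that do not depend on the kinematics.

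Put $t=\kappa^2/D$, $c=1-2k^2/D$ and $S=\sqrt{1+2ct+t^2}$. The angular average of a shifted propagator is $1/(DS)$. Hence $\langle\Phi_2\rangle=2(1-1/S)/D$ and $\langle\vec k\vec\Phi_1\rangle=(c+t)/S-c$. Since $\partial_t[(c+t)/S]=(1-c^2)/S^3$, we can write
$$\langle\Phi_2\rangle=\frac{2\kappa^2}{D^2}U_0,\quad \langle\vec k\vec\Phi_1\rangle=\frac{4k^2\kappa^2}{D^2}U_1,\qquad U_0=\frac{1-1/S}{t},\quad U_1=\frac{1+c}{2t}\int_0^t\frac{dt'}{S^3}.\tag{2}$$
At $t=0$ one has $U_0=c$ and $U_1=(1+c)/2$.

The weight functions are defined by ${\rm Im}\,A_i/s=\int{\cal F}\,W_i\,d\kappa^2/\kappa^2$. Using $v\,d^2\vec k=\pi\,dM^2$ and dropping the common factor $c_V\sqrt{\pi\alpha_{em}}$, we find
$$\begin{pmatrix}W_L\\W_T\end{pmatrix}=\int dz\int_v^\infty dM^2\,\frac{\psi\,\alpha_s(\max[D,\kappa^2])}{(Q^2+M^2)^2}\begin{pmatrix}4Q\,h_LU_0\\h_0U_0+h_1U_1\end{pmatrix},\tag{3}$$
with the spin factors
$$h_L=\frac{M(M+v/2)}{M+2},\quad h_0=v^2+\frac{v(M^2-v)}{M+2},\quad h_1=\frac{2(M^2-v)[(v-2)M+v]}{M+2}.\tag{4}$$
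They obey $h_L\le M+v/2$ and $h_{0,1}\le2vM^2$. At fixed $M$, therefore,
$$\int dz\,h_L\le CM,\qquad \int dz\,h_{0,1}\le CM^2\ln M^2.\tag{5}$$

As in [3], the hard scales are defined by
$$G(\bar Q_i^2)=\int_0^\infty\frac{d\kappa^2}{\kappa^2}\,{\cal F}(\kappa^2)\,w_i(\kappa^2),\qquad w_i=\frac{W_i(\kappa^2)}{W_i(0)}.\tag{6}$$

### 2.2 The leading twist and the heavy meson limit

We call the wave function *soft* if $\psi=O(M^{-4-\epsilon})$ for some $\epsilon>0$. The leading twist weights follow from (3) by setting $Q^2+M^2\to Q^2$ and $c\to1$. Then $D=Q^2/v$,
$$U_0=\frac1{1+t},\qquad U_1=\frac{1+t/2}{(1+t)^2}=U_0-\frac{t}{2(1+t)^2},\tag{7}$$
and the wave function enters only through
$$\nu_j(v)=\int_v^\infty dM^2\,\psi\,h_j\quad(j=L,0,1),\qquad \nu_T=\nu_0+\nu_1 .$$
By (5), these functions are integrable over $z$ when $\psi$ is soft. For a heavy meson, $v\to4$ and $h_1\to0$, so that $w_L=w_T$.

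The leading twist weights fall monotonically from 1 to 0. Thus $dP_i=-dw_i$ is a probability distribution, and (6) becomes
$$G(\bar Q_i^2)=\int G(\kappa^2)\,dP_i(\kappa^2).\tag{8}$$
The hard scale is a generalized mean of $\kappa^2$. A similar view of the scale of the running coupling was developed in [14].

No bound on $\bar Q_i^2$ follows from ${\cal F}>0$ alone. If ${\cal F}$ is concentrated in a narrow interval, (8) places the scale in that interval, wherever it lies. We shall see that the ordering of the two scales nevertheless survives.

## 3 The two scales in exclusive ρ production

### 3.1 Ordering at high $Q^2$

The usual argument for $\bar Q_T^2<\bar Q_L^2$ is that transverse photons prefer asymmetric pairs, that is, large $v$. This is not true pair by pair: at fixed $M>2.57$, the ratio $(h_0+h_1)/h_L$ decreases near $v=M^2$. The preference is restored by the integration over $M$, provided that $\psi$ does not increase.

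**Statement 1.** *Let $\psi$ be soft and non-increasing. Then the leading twist weights satisfy*
$$w_T(\kappa^2)<w_L(\kappa^2)\quad\text{for all }\kappa^2>0.\tag{9}$$
*If $\psi$ falls faster than any power, the exact weights (3) satisfy (9) for all $Q^2>Q_0^2$, where $Q_0^2$ depends only on $\psi$ and $\alpha_s$. In both cases $\bar Q_T^2<\bar Q_L^2$ for every positive gluon density.*

The last assertion follows from (6) and (9), because $G$ is strictly increasing.

We first show that $r=\nu_T/\nu_L$ is a non-decreasing function of $v$ wherever $\nu_L>0$. From (4),
$$h_0+h_1=2v\,h_L+(M^2-v)\,a,\qquad a=\frac{2(v-2)M+v}{M+2},\qquad 0<a<2v .$$
Define
$$B=\int_v^\infty dM^2\,\psi\,a,\qquad E=\int_v^\infty dM^2\,\psi\,a\,(M^2-v),$$
so that $r=2v+E/\nu_L$. Direct differentiation gives
$$\partial_va=\frac av+\frac{4M}{v(M+2)}\ge\frac av,\qquad \partial_vh_L=\frac{h_L}{2M+v}\le\frac{h_L}v .$$
Also $h_L=v/2$ at $M^2=v$. Consequently
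$$E'\ge-B+\frac Ev,\qquad \nu_L'\le-\frac v2\,\psi(v)+\frac{\nu_L}v ,$$
where $\psi(v)$ is the value of $\psi$ at $M^2=v$. It follows that
$$\nu_L^2\,r'\ge2\nu_L^2-B\nu_L+\frac v2\,\psi(v)\,E .\tag{10}$$

Now we use the monotonicity of $\psi$, which gives $\psi a\le2v\psi(v)$ for $M^2\geq v$. A non-negative function with this upper bound and with integral $B$ has the smallest first moment when it saturates the bound on an interval starting at $M^2=v$. Thus $E\ge B^2/[4v\psi(v)]$, and (10) closes into a square:
$$\nu_L^2\,r'\ge2\left(\nu_L-\frac B4\right)^2\ge0 .\tag{11}$$

Next, let $\langle\dots\rangle$ be the average with the weight $dz\,\nu_L\,\alpha_s(Q^2/v)$, and put
$$u(v)=\frac{\alpha_s(\max[Q^2/v,\kappa^2])}{\alpha_s(Q^2/v)}\cdot\frac1{1+v\kappa^2/Q^2}.$$
Both factors are non-increasing in $v$. Chebyshev's inequality for oppositely ordered functions [15] gives $\langle ru\rangle\le\langle r\rangle\langle u\rangle$. Since $w_L=\langle u\rangle$, formula (7) leads to
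$$w_L-w_T\ge\frac{\int dz\,\nu_1\,\alpha_s(\max[Q^2/v,\kappa^2])\,t/[2(1+t)^2]}{\int dz\,\nu_T\,\alpha_s(Q^2/v)}>0 .\tag{12}$$
This proves (9) at leading twist.

It remains to control the power corrections uniformly in $\kappa^2$. Let $\psi$ fall faster than any power, take $Q^2\geq1$, and put
$$\tau=\frac{\kappa^2}{Q^2},\qquad \bar\alpha=\frac{\alpha_s(\max[Q^2,\kappa^2])}{\alpha_s(Q^2)},\qquad g=\frac{\bar\alpha\,\tau}{(1+\tau)^2}.$$
In (12) we have $t/(1+t)^2\ge\tau/[v(1+\tau)^2]$, and the denominator is at most $C\alpha_s(Q^2)$. Hence the gap is at least $c_1g$, with a constant $c_1>0$.

Interpolate between the leading twist and (3) by replacing $Q^2+M^2$ with $Q^2+\lambda M^2$, also in $D$, and setting $c=1-2\lambda k^2/D$, for $0\le\lambda\le1$. Along this path
$$|\partial_\lambda\ln D|,\ |\partial_\lambda c|\le\frac{2M^2}{Q^2},\qquad \frac1{M^2}\le\frac t\tau\le M^2,\qquad S^2\ge\frac{1+c}2(1+t)^2\ge\frac{(1+t)^2}{1+M^2}.$$
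By (2), the functions $U_j$, $\partial_cU_j$ and $t\partial_tU_j$ are then bounded by $CM^N/(1+t)$ for a fixed $N$. They differ from their values at $t=0$ by at most $CM^Nt$. The coupling depends on $\kappa^2$ only for $t>1$, and replacing $D$ by $Q^2$ in it costs at most a power of $M$. All powers of $M$ are integrable against $\psi$. At large $Q^2$ we thus obtain
$$\frac{|\partial_\lambda W_i(\kappa^2)|}{W_i(0)}\le\frac C{Q^2}\,\frac{\bar\alpha}{1+\tau},\qquad \frac{|\partial_\lambda[W_i(\kappa^2)-W_i(0)]|}{W_i(0)}\le\frac{C\tau}{Q^2}.$$
The same bounds hold without $\partial_\lambda$ and without the factor $1/Q^2$. Using the first bound for $\tau>1$ and the second for $\tau<1$, we find $|\partial_\lambda w_i|\le c_2\,g/Q^2$. The gap therefore stays open at all $\kappa^2$ once $Q^2$ is large and exceeds $2c_2/c_1$. This completes the proof.

### 3.2 Ordering at any $Q^2$

For Gaussian wave functions one can go down to photoproduction. Here we take a fixed coupling and the dipole overlaps of [16], Eqs. (21) and (22) with $\delta=0$. In this subsection $u=z(1-z)$ and $r$ is the dipole size. Up to normalization, the overlaps are
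$$O_L=u\,K_0(\varepsilon r)\,\phi,\qquad O_T=\frac1u\left[m^2K_0(\varepsilon r)\,\phi-(1-2u)\,\varepsilon K_1(\varepsilon r)\,\partial_r\phi\right].$$
We take $\phi=\varphi(z)\exp(-bur^2/4)$ with any $b>0$ and any $\varphi\ge0$ for which $W_i(0)$ are finite. This includes the boosted Gaussian. The weights are
$$W_i\propto\frac1{\kappa^2}\int dz\,d^2\vec r\,O_i\,[1-J_0(\kappa r)].$$

**Statement 2.** *In this model both $w_i$ decrease monotonically, and (9) holds for every $Q^2\ge0$.*

We use the representations
$$K_0(\varepsilon r)=\int_0^\infty\frac{d\sigma}{2\sigma}\,e^{-\sigma-\varepsilon^2r^2/4\sigma},\qquad \varepsilon rK_1(\varepsilon r)=\int_0^\infty d\sigma\,e^{-\sigma-\varepsilon^2r^2/4\sigma}.$$
The $\vec r$ integral is then Gaussian and gives
$$w_L=\langle\chi\rangle,\qquad w_T=\frac{\langle h\chi\rangle}{\langle h\rangle},$$
where
$$\chi=\frac{1-e^{-\kappa^2/Y}}{\kappa^2/Y},\qquad Y=bu+\frac{uQ^2+m^2}\sigma,\qquad h=\frac{m^2}{u^2}+b\sigma\,\frac{1-2u}u .$$
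The average is now taken with the weight
$$dz\,\frac{\varphi(z)}u\;\frac{\sigma e^{-\sigma}\,d\sigma}{(\sigma+\omega)^2},\qquad \omega=\frac{Q^2+m^2/u}b .$$
The function $\chi$ decreases with $\kappa^2$, which proves the monotonicity.

Furthermore, $\chi$ increases with $u$ and decreases with $\sigma$, while $h$ does the opposite. At fixed $u$ their covariance is therefore strictly negative. When $u$ grows, $\omega$ falls, and the density of $\sigma$ is multiplied by a decreasing function of $\sigma$. Hence the average of $\chi$ at fixed $u$ increases with $u$, and that of $h$ decreases. The covariance of these two averages is non-positive as well. Adding the two contributions gives $\langle h\chi\rangle<\langle h\rangle\langle\chi\rangle$, which is (9). This step is a two-variable case of the correlation inequality of [17].

### 3.3 Optimal bounds on the scales

Consider any case in which $w_i$ is monotonic, such as the leading twist with running coupling, or the model of Section 3.2 at any $Q^2$. We describe the gluon density by its local exponent
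$$\gamma(x_g,\kappa^2)=\frac{\partial\ln{\cal F}}{\partial\ln\kappa^2},$$
and introduce the power means
$$\mu_i^2(\gamma,\kappa_0)=\left[\int\big(\max[\kappa^2,\kappa_0^2]\big)^\gamma\,dP_i\right]^{1/\gamma}.$$
At $\gamma=0$ this is understood as the geometric mean. These quantities do not involve the gluon density.

**Statement 3.** *Suppose that $\gamma\ge\gamma_1$ at all $\kappa^2$, and that $\gamma\le\gamma_2<1$ at $\kappa^2>\kappa_0^2$. Then*
$$\mu_i^2(\gamma_1,0)\le\bar Q_i^2\le\mu_i^2(\gamma_2,\kappa_0).\tag{13}$$
*Each bound is the best possible under the corresponding assumption.*

The parameter $\kappa_0$ allows for an arbitrarily steep rise of ${\cal F}$ in the infrared.

The proof follows the classical comparison of means [15, 18]. Regard $G$ as a function of $X=\kappa^{2\gamma_1}/\gamma_1$, or of $X=\ln\kappa^2$ if $\gamma_1=0$. Its derivative ${\cal F}/\kappa^{2\gamma_1}$ is non-decreasing, so $G$ is convex in $X$. Jensen's inequality applied to (8) gives the lower bound.

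For the upper bound, first replace $G(\kappa^2)$ in (8) by the larger quantity $G(\max[\kappa^2,\kappa_0^2])$. Above $\kappa_0^2$, the function $G$ is concave in $\kappa^{2\gamma_2}/\gamma_2$, and Jensen's inequality applies with the opposite sign.

Finally, a density that equals $\kappa^{2\gamma}$ above $\kappa_0^2$ and tends to zero below it has $\bar Q_i^2\to\mu_i^2(\gamma,\kappa_0)$. This saturates the upper bound and, as $\kappa_0\to0$, the lower one.

At leading twist and fixed coupling the bounds are explicit. From (7), the moments $-\int t^\gamma dU_j$ are $\pi\gamma/\sin\pi\gamma$ for $j=0$ and $(1-\gamma/2)\,\pi\gamma/\sin\pi\gamma$ for $j=1$. Therefore
$$\frac{\mu_L^2(\gamma,0)}{Q^2}=\left[\frac{\pi\gamma}{\sin\pi\gamma}\,\frac{\int dz\,\nu_L\,v^{-\gamma}}{\int dz\,\nu_L}\right]^{1/\gamma},\qquad \frac{\mu_T^2(\gamma,0)}{Q^2}=\left[\frac{\pi\gamma}{\sin\pi\gamma}\,\frac{\int dz\,(\nu_T-\gamma\nu_1/2)\,v^{-\gamma}}{\int dz\,\nu_T}\right]^{1/\gamma}.\tag{14}$$

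For vanishing quark mass, $\nu_L$ becomes independent of $z$. The first bracket is then $\Gamma^3(1+\gamma)\Gamma(1-\gamma)/\Gamma(2+2\gamma)$, in agreement with [10]. For example, every gluon density with $\gamma_1=0$ and $\gamma_2=1/2$ gives, up to power corrections in $\kappa_0^2/Q^2$,
$$0.135\approx e^{-2}\le\frac{\bar Q_L^2}{Q^2}\le\frac{\pi^4}{256}\approx0.381 .\tag{15}$$
The known scale $Q^2/e^2$ is thus the lower edge of the allowed window.

The same argument accounts for the flat $Q^2$ dependence seen in [3]. If ${\cal F}_B/{\cal F}_A$ is non-decreasing, then $G_B$ is a convex function of $G_A$, and density $B$ has the larger scale. At leading twist and fixed coupling, the distribution of $\tau=\kappa^2/Q^2$ does not depend on $Q^2$. Suppose that $\gamma$ is non-increasing in both $\kappa^2$ and $x_g$. For $Q_1^2<Q_2^2$ and $x_1\le x_2$, the ratio ${\cal F}(x_1,\tau Q_1^2)/{\cal F}(x_2,\tau Q_2^2)$ is then non-decreasing in $\tau$. Hence *$\bar Q_i^2/Q^2$ is non-increasing in $Q^2$, both at fixed $x_g$ and at fixed energy*.

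The total decrease is limited by (13). Within the window (15), for instance, a law $\bar Q_L^2\propto(Q^2)^{0.7}$ can persist over at most a factor $(e^2\pi^4/256)^{10/3}\approx31$ in $Q^2$.

## 4 The large $Q^2$ behavior of the scales and of $\sigma_L/\sigma_T$

We return to the exact weights (3), with $\alpha_s\simeq4\pi/(\beta_0\ln\mu^2)$, and let $L=\ln Q^2\to\infty$ at fixed $x_g$. We assume that ${\cal F}$ is bounded at small $\kappa^2$ and that, as a function of $\ell=\ln\kappa^2$,
$$\frac{{\cal F}(y\ell)}{{\cal F}(\ell)}\to y^{p-1}\qquad(\ell\to\infty,\ y>0)\tag{16}$$
for some $p\ge0$.

This covers both standard small-$x$ solutions of the DGLAP equation. A Regge input $x^{-\lambda}$ gives $G\propto\ell^{\,p}$, with $p\simeq12/(\beta_0\lambda)$ at small $\lambda$. A flat input gives the double logarithmic solution, which has $p=0$.

We shall use Potter's bound ([19], Theorem 1.5.6). If a positive continuous function on $[1,\infty)$ obeys $f(yX)/f(X)\to y^\rho$, then for any $\delta>0$ this ratio is at most $C\max[y^{\rho+\delta},y^{\rho-\delta}]$ whenever $X,\,yX\ge1$. It applies to ${\cal F}$ and $\alpha_s$ as functions of $\kappa^2$, with $\rho=0$, and to ${\cal F}$ as a function of $\ell$, with $\rho=p-1$.

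### 4.1 The linear laws

**Statement 4.** *If $\psi=O(M^{-3-\epsilon})$, then*
$$\frac{\bar Q_L^2}{Q^2}\to\exp\left[-\frac{\int dz\,\nu_L\ln v}{\int dz\,\nu_L}\right].\tag{17}$$
*If $\psi$ is soft, then also*
$$\frac{\bar Q_T^2}{Q^2}\to\exp\left[-\frac{\int dz\,(\nu_T\ln v+\nu_1/2)}{\int dz\,\nu_T}\right].\tag{18}$$

To see this, write the $\kappa^2$ integral at fixed $z$ and $M$ as
$$\int\frac{d\kappa^2}{\kappa^2}\,{\cal F}\,\alpha_s(\max[D,\kappa^2])\,U_j=\alpha_s(D)\left[U_j(0,c)\,G(D)+{\cal F}(D)\,\Delta_j\right],$$
where
$$\Delta_j=\int_0^\infty\frac{dt}t\,\frac{{\cal F}(tD)}{{\cal F}(D)}\left[\frac{\alpha_s(D\max[1,t])}{\alpha_s(D)}\,U_j(t,c)-U_j(0,c)\,\theta(1-t)\right].$$
The ratio of gluon densities is at most $C\max[t^{1/2},t^{-1/2}]$. The bracket is $O(t)$ for $t<1/2$ and $O(1/t)$ for $t>2$, uniformly in $c$. In between, $U_1\le1/(2t)$, and the only singular factor is $1/S$, with $S^2=(1-t)^2+2(1+c)t$. Since $1+c\ge2Q^2/(Q^2+M^2)$, we get
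$$|\Delta_j|\le C\left[1+\ln(1+M^2/Q^2)\right].\tag{19}$$
As $D\to\infty$ and $c\to1$, formula (7) gives $\Delta_0\to0$ and $\Delta_1\to-1/2$.

Subtracting $G(Q^2)$ from (6) yields the exact relation
$$G(\bar Q_T^2)-G(Q^2)=\frac1{W_T(0)}\int\frac{dz\,dM^2\,\psi\,\alpha_s(D)}{(Q^2+M^2)^2}\sum_{j=0,1}h_j\Big\{U_j(0,c)\,[G(D)-G(Q^2)]+{\cal F}(D)\,\Delta_j\Big\}.\tag{20}$$
The longitudinal relation has the single term $j=0$, with $h_0$ replaced by $4Qh_L$.

Divide (20) by ${\cal F}(Q^2)$. At fixed $z$ and $M$, the braces tend to $-\ln v$ for $j=0$ and to $-\ln v-1/2$ for $j=1$. Because $M^{-2}\le D/Q^2\le M^2$, Potter's bound and (19) dominate the braces and the ratio $\alpha_s(D)/\alpha_s(Q^2)$ by an arbitrarily small power of $M$. By (5), we may take the limit under the integral, both in (20) and in $W_i(0)$.

On the left-hand side, $[G(\zeta Q^2)-G(Q^2)]/{\cal F}(Q^2)\to\ln\zeta$ for every fixed $\zeta$. Since $G$ is monotonic, (17) and (18) follow.

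### 4.2 The Coulomb tail

A Coulomb interaction at short distances produces a tail $\psi\sim M^{-4}$, which just fails to be soft [12]. We consider
$$\psi\simeq\frac{\psi_0}{M^4(\ln M^2)^n},\qquad 0\le n\le1 .\tag{21}$$
Here $n=0$ is the pure Coulomb tail, and $n=1$ includes one power of the running coupling. The longitudinal law (17) still holds, but the transverse one changes.

**Statement 5.** *For the tail (21), $\bar Q_T^2=(Q^2)^{\eta+o(1)}$ with $0<\eta<1$, where*
$$\eta=\left[\frac{\int_0^1y^p\rho_n(y)\,dy}{\int_0^1\rho_n(y)\,dy}\right]^{1/p},\qquad \rho_n(y)=\frac1y\int_{1-y}^1\frac{d\xi}{\xi^n}.\tag{22}$$
*At $p=0$ the limit of this expression is understood.*

Introduce $y=(1+\ln D)/L$ and $\xi=(\ln M^2)/L$, and divide (20) by $L{\cal F}(Q^2)$. At fixed $y$ and $\xi<1$, (16) shows that the braces tend to
$$\Lambda_p(y)=\frac{y^p-1}p,\qquad \Lambda_0(y)=\ln y .$$
By Potter's bound and (19), they are bounded everywhere by
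$$C\,(y^{-\delta}+y^{p+\delta})\left[1+\ln(1+M^2/Q^2)\right],\tag{23}$$
where we choose $0<\delta<1$. We split the integral into three regions.

*The region $v>8$, $M^2<Q^2$.* It lies inside the triangle $0<1-y<\xi<1$ and fills it as $L\to\infty$. Here
$$dz=\frac{2\,dv}{v^2\sqrt{1-4/v}},\qquad \left|\frac{dv}v\right|=L\,dy,\qquad \frac{dM^2}{M^2}=L\,d\xi .$$
At any interior point, $h_1/(2vM^2)\to1$, $h_0/h_1\to0$ and $\alpha_s(D)/\alpha_s(Q^2)\to1/y$. The integration weight in (20) therefore tends to
$$\frac{4\psi_0\,\alpha_s(Q^2)\,L^{2-n}}{Q^4}\;\frac{dy\,d\xi}{y\,\xi^n},\tag{24}$$
and it is bounded by a constant multiple of this expression. The product of (23) and (24) is integrable over the triangle, so the limit may be taken under the integral. The prefactor in (24) is of order $Q^{-4}L^{1-n}$.

*The strip $v<8$, $M^2<Q^2$.* Here $y=1+O(1/L)$. The contribution is at most
$$\frac{C\alpha_s(Q^2)}{Q^4}\int_4^{Q^2}\frac{dM^2}{M^2(\ln M^2)^n}=O(Q^{-4}L^{-n}\ln L).$$

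*The region $M^2>Q^2$.* The $z$ integral of $h_j\,\alpha_s(D)\,(y^{-\delta}+y^{p+\delta})$ is at most $CM^2(L^\delta+\xi^{p+\delta})$. The remaining factor $\psi/(Q^2+M^2)^2$ is at most $CM^{-8}L^{-n}$. The $M^2$ integral then gives $O(Q^{-4}L^{\delta-n})$.

The last two regions are negligible. The same estimates apply to $W_T(0)$, so that
$$W_T(0)\simeq\frac{4\psi_0\,\alpha_s(Q^2)\,L^{2-n}}{Q^4}\int_0^1\rho_n\,dy,\qquad \frac{G(\bar Q_T^2)-G(Q^2)}{L{\cal F}(Q^2)}\to\frac{\int_0^1\Lambda_p\,\rho_n\,dy}{\int_0^1\rho_n\,dy}=\Lambda_p(\eta).\tag{25}$$
For a trial scale $(Q^2)^y$, the same ratio tends to $\Lambda_p(y)$. Monotonicity of $G$ then gives $\ln\bar Q_T^2/L\to\eta$, which completes the proof.

In the two cases of interest, $\rho_0=1$ and $\rho_1=-\ln(1-y)/y$, so
$$\eta=(1+p)^{-1/p}\quad(n=0),\qquad \eta=\left[\frac6{\pi^2}\sum_{j=1}^\infty\frac1{j(j+p)}\right]^{1/p}\quad(n=1).\tag{26}$$
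The exponent does not depend on the strength $\psi_0$ of the tail or on the soft part of the wave function. For the double logarithmic gluon density it is a pure number: $1/e$ for $n=0$, and $e^{-\zeta(3)/\zeta(2)}\approx0.48$ for $n=1$.

For $n=0$ and $p=5$ one finds $\eta\approx0.70$. The agreement with the exponent in (1) is accidental, since (1) was obtained with a soft wave function.

### 4.3 The ratio $\sigma_L/\sigma_T$

For the forward imaginary parts, (6) gives
$$R\equiv\frac{\sigma_L}{\sigma_T}=R_0\left[\frac{G(\bar Q_L^2)}{G(\bar Q_T^2)}\right]^2,\qquad R_0=\left[\frac{W_L(0)}{W_T(0)}\right]^2 .$$
Under the conditions of Statement 1 or 2, it follows that $R>R_0$ for every positive gluon density. The value $R_0$ is approached when ${\cal F}$ is concentrated at $\kappa^2\to0$. At large $Q^2$, the fits to $W_i(0)$ given in [3] correspond to $R_0\approx(0.16/0.23)^4\,Q^2/m_\rho^2\approx0.23\,Q^2/m_\rho^2$, apart from a squared ratio of couplings. Whatever deficit of $\sigma_T$ remains at $R=R_0$ cannot be removed by refitting the gluon density.

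For a soft wave function, Statement 4 gives $R/R_0\to1$, and $R$ grows linearly with $Q^2$. For the tail (21), condition (16) implies $G(\bar Q_T^2)/G(\bar Q_L^2)\to\eta^p$. Combining (25) with $W_L(0)\simeq4Q^{-3}\alpha_s(Q^2)\int dz\,\nu_L$, we obtain
$$R\simeq\frac{Q^2}{(\ln Q^2)^{4-2n}}\left[\frac{\int dz\,\nu_L}{\psi_0\int_0^1y^p\rho_n\,dy}\right]^2 .$$
This makes quantitative the enhancement of $\sigma_T$ by short distances that was suggested in [11, 12].

## 5 Discussion and conclusions

We can now separate the general content of (1) from its dependence on the input.

- The inequality $\bar Q_T^2<\bar Q_L^2$ is a property of the production mechanism. Under the conditions of Statements 1 and 2, no positive gluon density can reverse it.
- The ratio $1.5$ is not universal. It tends to 1 for a heavy meson, to the constant fixed by (17) and (18) for a soft wave function, and to infinity for a Coulomb tail.
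- The flat $Q^2$ dependence follows from the decrease of the local exponent of the gluon density. Its extent is limited by the optimal bounds (13). For longitudinal mesons, the exponent $0.7$ gives way to exponent 1.
- A fractional power does occur asymptotically for transverse mesons when the wave function has a Coulomb tail. Its exponent is given by (22) and (26).

All these statements concern the forward, leading order $q\bar q$ amplitude. Higher Fock states, Sudakov effects and other radiative corrections are not included, and they may modify the Coulomb tail result in particular. For the $S$-wave amplitude we have proved the existence of $Q_0^2$ but have not evaluated it. The ordering at all $Q^2$ is established only for the model of Section 3.2. Finally, the limits in Section 4 are approached logarithmically, and more slowly still for $p=0$, so they should not be used as fits at HERA virtualities. At finite $Q^2$, the applicable results are the ordering (9) and the bounds (13), under their stated conditions.
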